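\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Semisimple Hopf actions on quantizations]{Semisimple Hopf actions on filtered quantizations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic zero, Etingof and Walton proved that a semisimple Hopf algebra can act on a filtered quantization with PI reductions only through a group algebra. We give a short proof of this theorem from textbook results. The case of commutative domains, on which the original proof depends, is settled by averaging a derivation, with no finiteness theorem for coideal subalgebras or fusion categories. The PI degree theorem for quantizations is replaced by a comparison of one coefficient in Wedderburn's factorization of a minimal polynomial.
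\end{abstract}

\maketitle

\section{Introduction}

We fix an algebraically closed field $k$ of characteristic zero. Etingof and Walton \cite{EW1} proved that a semisimple Hopf algebra acts on a commutative domain over $k$ only through a group algebra. With Cuadra, they reached the same conclusion for Weyl algebras by passing to positive characteristic \cite{CEW}, and Lomp and Pansera \cite{LP} applied this method to enveloping algebras and iterated differential operator rings. The general result of this kind for filtered algebras is \cite[Theorem~1.2]{EW2}. Our purpose is to give a short, self-contained proof of it.

\subsection{Hopf actions on quantizations with PI reductions}

A \emph{filtered quantization} is a $\mathbb Z_+$-filtered $k$-algebra $B$ for which $\gr B$ is a finitely generated commutative domain. An \emph{order} in $B$ over a finitely generated subring $R\subset k$ is an $R$-subalgebra $B_R\subset B$ such that $\gr B_R$ is finitely generated as an $R$-algebra, is projective as an $R$-module, and satisfies $\gr B_R\otimes_Rk=\gr B$. Each ring homomorphism $\psi:R\to\Fp$ gives a \emph{reduction} $B_\psi:=B_R\otimes_R\Fp$.

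\begin{definition}[{\cite[Definition~1.1]{EW2}}]\label{def:PI}
The quantization $B$ \emph{has PI reductions} if there are an order $B_R$ and an integer $N$ such that $B_\psi$ satisfies a polynomial identity (is \emph{PI}) for all primes $p>N$ and all $\psi:R\to\Fp$.
\end{definition}

\begin{theorem}[Theorem~\ref{main}]\label{mainintro}
Let a semisimple Hopf algebra $H$ over $k$ act on a filtered quantization $B$ with PI reductions. Then $H$ acts through a Hopf quotient which is a group algebra.
\end{theorem}

The action need not preserve the filtration. By \cite[Corollary~1.3]{EW2}, the examples include enveloping algebras, finite W-algebras, quantized quiver varieties and spherical symplectic reflection algebras.

\begin{remark}
The hypotheses are exactly those of \cite[Theorem~1.2]{EW2}. We do not address whether the PI hypothesis is automatic; see \cite[Question~1.1]{Et}, and \cite{BL} for recent progress. Nor do we treat the nonsemisimple results of \cite{EW2}.
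\end{remark}

\subsection{Earlier proofs and the present one}

We keep two ideas from \cite{CEW} and \cite{EW2}: reduction modulo $p$, and the passage from a division algebra to its center through the centralizer of the invariants. In \cite{EW2} these ideas reduce Theorem~\ref{mainintro} to two substantial theorems. We use neither of them.

The first is the theorem on commutative domains in characteristic~$p$ \cite[Theorem~5.1]{EW1}. It is deduced from the finiteness of the set of coideal subalgebras, which in \cite{EW1} rests on the semisimplicity of these subalgebras and on the finiteness theorems for module categories in \cite{ENO}. Skryabin \cite{Sk} later proved this finiteness under weaker hypotheses, and an effective version over $\mathbb C$ is given in \cite{AGP}. We need much less. The average of a derivation over the integral of $H$ is again a derivation (Lemma~\ref{average}). Since derivations of commutative rings kill idempotents, an action on a product of copies of a field must then have constant matrix entries (Lemma~\ref{rigid}). Galois theory does the rest. The averaging operator is the one in Maschke's theorem, and a closely related averaging lemma for bimodule maps is due to Bichon \cite[Lemma~5.3]{Bi}.

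The second is Etingof's theorem that the PI degree of a reduction is a power of $p$ \cite[Corollary~3.2]{Et}, proved by completing the Rees algebra and studying the centers of its truncations. We only need that elements of small degree over the center are central. This holds because conjugate elements have the same leading term (Lemma~\ref{small}). The tool here is Wedderburn's factorization theorem, whose use for valued division algebras is classical; see for instance \cite{Wa}.

Two smaller inputs also disappear. The action extends to the ring of fractions by a direct argument, in place of \cite[Theorem~2.2]{SV}. Moreover, we lift a single identity from characteristic $p$, so we need not show that inner faithfulness survives reduction.

Section~2 contains three preparatory lemmas. Fields are treated in Section~3 and PI quantizations in Section~4. The reduction modulo $p$ is carried out in Section~5.

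\section{Preparatory results on Hopf actions}

In Sections 2--4, $F$ is an algebraically closed field and $H$ is a Hopf algebra over $F$ of finite dimension $d$. Algebras, derivations and unadorned tensor products are over $F$. We write $\Delta(h)=h_1\otimes h_2$, omitting the summation. An \emph{action} of $H$ on an algebra $A$ is a left module algebra structure. The operators from $H$ commute with left and right multiplication by elements of the subalgebra of invariants $A^H$.

Let $M(A)\subset H^*$ be the orthogonal of the annihilator of $A$ in $H$. It is spanned by the functionals $h\mapsto f(h\cdot a)$ with $a\in A$ and $f\in A^*$. Hence the elements of $M(A)$ commute with each other in $H^*$ if and only if
\begin{equation}\label{cocomm}
(h_1\cdot a)\otimes(h_2\cdot b)=(h_2\cdot a)\otimes(h_1\cdot b)
\quad\text{for all } h\in H,\ a,b\in A.
\end{equation}
In this case we call the action \emph{cocommutative}.

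\begin{lemma}\label{group}
If $F=k$, then a cocommutative action factors through a Hopf quotient of $H$ which is a group algebra.
\end{lemma}

\begin{proof}
The space $M(A)$ is a subcoalgebra, being the orthogonal of an ideal. It therefore generates a commutative subbialgebra $K\subset H^*$. Subbialgebras of a finite dimensional Hopf algebra are Hopf subalgebras \cite[Proposition~7.6.1]{Rad}, so $H$ acts through its cocommutative Hopf quotient $K^*$. Every finite dimensional cocommutative Hopf algebra over $k$ is a group algebra \cite[Section~5.6]{Mo}.
\end{proof}

The next lemma is \cite[Corollary~2.3]{BCF}. We include the standard proof.

\begin{lemma}\label{index}
If $H$ acts on a division algebra $D$, then $D^H$ is a division algebra, and $D$ has dimension at most $d$ as a right $D^H$-vector space.
\end{lemma}

\begin{proof}
The operators $b\mapsto x(h\cdot b)$, with $x\in D$ and $h\in H$, span a ring $T$ whose left dimension over $D$ is at most $d$. The $T$-module $D$ is simple, and its endomorphisms are the right multiplications by elements of $D^H$. So $D^H$ is a division algebra. If $b_1,\dots,b_n$ are right linearly independent over $D^H$, then the left $D$-linear map $T\to D^n$, $t\mapsto(tb_1,\dots,tb_n)$, is onto by the Jacobson density theorem. Hence $n\le d$.
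\end{proof}

Let $A$ be a PI domain. By Posner's theorem \cite[Theorem~13.6.5]{MR}, inverting the nonzero central elements of $A$ gives a division algebra ${\rm Frac}(A)$ of finite dimension over its center.

\begin{lemma}\label{extend}
An action of $H$ on a PI domain $A$ extends to $D={\rm Frac}(A)$.
\end{lemma}

\begin{proof}
Let $\rho:A\to A\otimes H^*$, $b\mapsto b_{(0)}\otimes b_{(1)}$, be the corresponding coaction, and let $0\ne a\in A$. The map $b\otimes\varphi\mapsto\rho(b)(1\otimes\varphi)$ is a bijection of $A\otimes H^*$, with inverse $b\otimes\varphi\mapsto b_{(0)}\otimes S(b_{(1)})\varphi$. It carries left multiplication by $a\otimes1$ to left multiplication by $\rho(a)$. So the latter is injective on $A\otimes H^*$, and hence on $D\otimes H^*$ by clearing central denominators. As $D\otimes H^*$ is finite dimensional over the center of $D$, the element $\rho(a)$ is invertible in it.

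Thus $\rho$ extends to an algebra map $D\to D\otimes H^*$. Each coaction axiom equates two algebra maps out of $D$ which agree on $A$, so the extension is a coaction.
\end{proof}

\section{Semisimple Hopf actions on fields}

We record the consequences of semisimplicity that we use, in a form that is visibly preserved by reduction modulo large primes.

\begin{definition}\label{adm}
We call $H$ \emph{admissible} if $d!\ne0$ in $F$, $S^2=\id$, and there is an element $\Lambda\in H$ with
\[
h\Lambda=\eps(h)\Lambda\ \ (h\in H),\qquad \eps(\Lambda)=1,\qquad \Lambda_1\otimes\Lambda_2=\Lambda_2\otimes\Lambda_1.
\]
\end{definition}

Every semisimple Hopf algebra $H$ over $k$ is admissible. Indeed, by the theorems of Larson and Radford \cite{LR1,LR2}, $S^2=\id$, and the character of the regular representation of $H^*$ is an integral in $H^{**}=H$. Divide this character by $d$ to obtain $\Lambda$. The last identity says that $\Lambda$ is a trace on $H^*$.

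\begin{lemma}\label{average}
Let an admissible $H$ act on an algebra $A$, and let $\partial$ be a derivation of $A$. Then
\[
\partial^\natural(a):=\Lambda_1\cdot\partial\bigl(S(\Lambda_2)\cdot a\bigr)
\]
is a derivation of $A$ which commutes with $H$. If both $a$ and $\partial a$ are invariant, then $\partial^\natural a=\partial a$.
\end{lemma}

\begin{proof}
As operators on $A$, we have
\[
h_1\partial^\natural S(h_2)=(h\Lambda)_1\,\partial\, S((h\Lambda)_2)=\eps(h)\partial^\natural,
\]
so $h\partial^\natural=h_1\partial^\natural S(h_2)h_3=\partial^\natural h$. If $a$ and $\partial a$ are invariant, then $\partial^\natural a=\Lambda\cdot\partial a=\partial a$.

It remains to check the Leibniz rule. Since $S$ reverses the coproduct,
\begin{align*}
\partial^\natural(ab)={}&\bigl(\Lambda_1\cdot\partial(S(\Lambda_4)\cdot a)\bigr)\bigl(\Lambda_2S(\Lambda_3)\cdot b\bigr)\\
&+\bigl(\Lambda_1S(\Lambda_4)\cdot a\bigr)\bigl(\Lambda_2\cdot\partial(S(\Lambda_3)\cdot b)\bigr).
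\end{align*}
The first term is $\partial^\natural(a)\,b$. Applying the iterated coproduct to the first factor of $\Lambda_1\otimes\Lambda_2=\Lambda_2\otimes\Lambda_1$ gives
\[
\Lambda_1\otimes\Lambda_2\otimes\Lambda_3\otimes\Lambda_4=\Lambda_2\otimes\Lambda_3\otimes\Lambda_4\otimes\Lambda_1.
\]
So the second term is $\bigl(\Lambda_2S(\Lambda_1)\cdot a\bigr)\bigl(\Lambda_3\cdot\partial(S(\Lambda_4)\cdot b)\bigr)$. This equals $a\,\partial^\natural(b)$, because $S^2=\id$ implies $h_2S(h_1)=S(h_1S(h_2))=\eps(h)1$.
\end{proof}

\begin{lemma}\label{rigid}
Let $\Omega$ be a field extension of $F$, and let an admissible $H$ act on the algebra $\Omega^m=\Omega\times\dots\times\Omega$ by $\Omega$-linear operators. Then the matrices of these operators in the basis of primitive idempotents $e_1,\dots,e_m$ have entries in $F$.
\end{lemma}

\begin{proof}
After shrinking $\Omega$, we may assume that it is generated over $F$ by the matrix entries. It is then finitely generated over $F$.

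Let $\partial$ be a derivation of $\Omega$, and apply it coordinatewise to $\Omega^m$. The derivations $\partial$ and $\partial^\natural$ of $\Omega^m$ agree on $\Omega\cdot1$, since this subalgebra consists of invariants and is preserved by $\partial$. Both vanish on the $e_j$, since a derivation of a commutative ring kills idempotents. Hence $\partial=\partial^\natural$ commutes with $H$, and
\[
\partial(h\cdot e_j)=h\cdot\partial e_j=0.
\]
Thus $\partial$ kills all the matrix entries, and so $\partial=0$.

A finitely generated proper extension of the algebraically closed field $F$ has a nonempty separating transcendence basis, and therefore a nonzero derivation. Hence $\Omega=F$.
\end{proof}

\begin{proposition}\label{field}
Every action of an admissible $H$ on a field $Z\supset F$ is cocommutative.
\end{proposition}

\begin{proof}
Put $L=Z^H$. By Lemma~\ref{index} we have $m:=[Z:L]\le d$. As $d!\ne0$ in $F$, the extension $Z/L$ is separable. Let $\Omega$ be an algebraic closure of $Z$, and let $\tau_1,\dots,\tau_m$ be the $L$-embeddings of $Z$ in $\Omega$, with $\tau_1$ the inclusion. They give an isomorphism of $\Omega$-algebras
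\[
\Omega\otimes_LZ\cong\Omega^m,\qquad 1\otimes z\mapsto\sum_j\tau_j(z)e_j.
\]
The action of $H$ on $Z$ thus induces an $\Omega$-linear action on $\Omega^m$. Let $u_j(h)$ be the first coordinate of $h\cdot e_j$. By Lemma~\ref{rigid} it lies in $F$, so $u_j\in H^*$.

Taking first coordinates in $h\cdot(e_ie_j)=(h_1\cdot e_i)(h_2\cdot e_j)$ gives $u_iu_j=\delta_{ij}u_j$. In particular, the $u_j$ commute. The first coordinate of $h\cdot(1\otimes z)$ is
\[
h\cdot z=\sum_j\tau_j(z)\,u_j(h).
\]
So any $h$ killed by all the $u_j$ annihilates $Z$. This means that $M(Z)$ lies in the span of the $u_j$.
\end{proof}

\begin{example}
Admissibility cannot be omitted from Lemma~\ref{rigid}. Over $k$, take Sweedler's Hopf algebra, generated by a grouplike element $g$ and an element $x$ with $\Delta(x)=g\otimes x+x\otimes1$, subject to $g^2=1$, $x^2=0$ and $gx=-xg$. For any $\omega\in\Omega$ it acts on $\Omega[v]/(v^2-1)\cong\Omega^2$ by $g\cdot v=-v$ and $x\cdot v=\omega$.
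\end{example}

\section{Semisimple Hopf actions on PI quantizations}

In this section $A$ is a $\mathbb Z_+$-filtered PI algebra over $F$ such that $\gr A$ is a commutative domain. Then $A$ is a domain. We put $D={\rm Frac}(A)$ and let $Z$ be the center of $D$. We use two classical theorems, valid for any division algebra $D$ of finite dimension over its center $Z$.

\begin{itemize}
\item \emph{Wedderburn's factorization theorem} \cite[(16.9)]{Lam}. The minimal polynomial over $Z$ of an element $x\in D$ factors in $D[t]$ as $(t-x_1)\cdots(t-x_m)$, where each $x_i$ is conjugate to $x$ in $D$.
\item \emph{The centralizer theorem} \cite[Section~15]{Lam}. If $C$ is the centralizer of a $Z$-subalgebra $D'\subset D$, then $[C:Z]\,[D':Z]=[D:Z]$.
\end{itemize}

\begin{lemma}\label{small}
If $x\in D$ and the integer $m=[Z(x):Z]$ is nonzero in $F$, then $x\in Z$.
\end{lemma}

\begin{proof}
Let $\deg$ be the filtration degree on $A$, with $\deg0=-\infty$. Since $\gr A$ is a commutative domain, nonzero elements $a,b$ satisfy
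\begin{gather*}
\deg(ab)=\deg a+\deg b,\qquad \deg(a+b)\le\max(\deg a,\deg b),\\
\deg(ab-ba)<\deg a+\deg b.
\end{gather*}
Setting $\deg(ac^{-1})=\deg a-\deg c$ for nonzero central $c\in A$ extends $\deg$ to $D$, with the same three properties. Therefore
\begin{equation}\label{conj}
\deg(a-bab^{-1})=\deg\bigl((ab-ba)b^{-1}\bigr)<\deg a\qquad(a,b\in D^\times).
\end{equation}

As $m\neq0$ in $F$, we may add an element of $Z$ to $x$ so that the coefficient of $t^{m-1}$ in its minimal polynomial vanishes. Wedderburn's theorem then gives conjugates $x_1,\dots,x_m$ of $x$ with sum zero, so
\[
mx=(x-x_1)+\dots+(x-x_m).
\]
If $x\ne0$, the left side has degree $\deg x$, while the right side has smaller degree by \eqref{conj}. Hence $x=0$, and the original element lies in $Z$.
\end{proof}

\begin{theorem}\label{PI}
Let $A$ be a $\mathbb Z_+$-filtered PI algebra over $F$ such that $\gr A$ is a commutative domain. Then every action of an admissible $H$ on $A$ is cocommutative.
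\end{theorem}

\begin{proof}
Extend the action to $D$ by Lemma~\ref{extend}. Put $E=D^H$, and let $C$ be the centralizer of $E$ in $D$. It is also the centralizer of the division subalgebra $ZE$. By the centralizer theorem and Lemma~\ref{index},
\[
[C:Z]=[D:ZE]\le d.
\]
So every $x\in C$ has $[Z(x):Z]\le d$. As $d!\ne0$ in $F$, Lemma~\ref{small} gives $C=Z$, and consequently $D=ZE$.

The centralizer $C$ is $H$-stable, because for $z\in C$ and $e\in E$ we have
\[
(h\cdot z)e=h\cdot(ze)=h\cdot(ez)=e(h\cdot z).
\]
Thus $H$ acts on the field $Z$. Since $D=ZE$ and $h\cdot(ze)=(h\cdot z)e$, the modules $D$ and $Z$ have the same annihilator in $H$. Hence $M(A)\subset M(D)=M(Z)$, and the elements of $M(Z)$ commute by Proposition~\ref{field}.
\end{proof}

\begin{remark}
(i) Take $F=k$ and a commutative domain $A$ with the trivial filtration. Then Theorem~\ref{PI} and Lemma~\ref{group} give \cite[Theorem~1.3]{EW1}.

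(ii) The centralizer argument above is adapted from \cite[Proposition~3.3]{CEW}, where the degree of $D$ is assumed to be coprime to $d!$. That assumption also forces $x\in Z$ whenever $[Z(x):Z]\le d$, since $[Z(x):Z]$ divides the degree of $D$. So our argument reproves that proposition for admissible $H$. This is the only form in which the commutative case enters the semisimple results of \cite{EW2} on quantum polynomial algebras, twisted homogeneous coordinate rings and Sklyanin algebras.
\end{remark}

\section{Semisimple Hopf actions on quantizations with PI reductions}

It remains to lift the identity \eqref{cocomm} to characteristic zero.

\begin{theorem}\label{main}
Let a semisimple Hopf algebra $H$ over $k$ act on a filtered quantization $B$ with PI reductions. Then $H$ acts through a Hopf quotient which is a group algebra.
\end{theorem}

\begin{proof}
Take $B_R$ and $N$ as in Definition~\ref{def:PI}. The graded pieces of $\gr B_R$ are projective, so the filtration of $B_R$ splits over $R$. Hence $B_R$ is a projective $R$-module, $B_R\otimes_Rk=B$, and passing to $\gr$ commutes with base change. We may therefore replace $R$ by any larger finitely generated subring $R'\subset k$, and $B_R$ by $B_R\otimes_RR'$. Every reduction of the new order is a reduction of the old one.

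Let $d=\dim H$. Fix a basis of $H$, with $R$-span $H_R$, and an element $\Lambda$ as in Definition~\ref{adm}. Lifting homogeneous generators of $\gr B_R$ gives a finite set of algebra generators of $B_R$. Enlarge $R$ so that the following conditions hold.
\begin{enumerate}
\item[(a)] The ring $R$ contains $1/d!$, $1/N!$, the structure constants of the Hopf algebra $H$, and the coordinates of $\Lambda$.
\item[(b)] The basis of $H$ maps the generators of $B_R$ into $B_R$. By (a), it follows that $H_R$ acts on $B_R$.
\item[(c)] For every $\psi:R\to\Fp$, the algebra $\gr B_\psi$ is a domain.
\end{enumerate}
Conditions (a) and (b) require adjoining finitely many elements. For (c), recall that for a finitely generated commutative $R$-algebra, the points of ${\rm Spec}\,R$ with geometrically integral fiber form a constructible set \cite[9.7.7]{EGA}. For $\gr B_R$ this set contains the generic point, since $\gr B$ is a domain. So it suffices to invert one more element of $R$.

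Now let $\psi:R\to\Fp$ be any homomorphism. By (a) we have $p>\max(d,N)$, so $H_\psi:=H_R\otimes_R\Fp$ is admissible and $B_\psi$ is PI. By (b), (c) and Theorem~\ref{PI}, $H_\psi$ acts cocommutatively on $B_\psi$. Thus, for $h\in H_R$ and $a,b\in B_R$, the element
\[
\delta=(h_1\cdot a)\otimes(h_2\cdot b)-(h_2\cdot a)\otimes(h_1\cdot b)\in B_R\otimes_RB_R
\]
vanishes under every $\psi$. By the Nullstellensatz over $\mathbb Z$, the maximal ideals of the finitely generated domain $R$ have finite residue fields and zero intersection. So the kernels of the maps $\psi$ have zero intersection. Since $B_R\otimes_RB_R$ is a direct summand of a free $R$-module, we get $\delta=0$.

By linearity, \eqref{cocomm} holds for the action of $H$ on $B$, and Lemma~\ref{group} completes the proof.
\end{proof}

\end{document}
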